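\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\def \E {{\mathbb E}}
\def \P {{\mathbb P}}
\def \R {{\mathbb R}}
\def \Ab {{\mathbf A}}
\def \Bb {{\mathbf B}}
\def \Xb {{\mathbf X}}
\def \Yb {{\mathbf Y}}
\def \Db {{\mathbf D}}
\def \ub {{\mathbf u}}
\def \ab {{\mathbf a}}
\def \bb {{\mathbf b}}
\def \db {{\mathbf d}}
\def \xb {{\mathbf x}}
\def \id {{\mathbf{id}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sym}{\mathrm{Sym}_{\geq0}(N)}
\newcommand{\eqd}{\stackrel{d}{=}}

\title[Spectral tails of matrix perpetuities]{A short proof of the spectral Kesten theorem for matrix perpetuities}
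\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the fixed-point equation
\[
\Xb\eqd \Ab^{1/2}\Xb\Ab^{1/2}+\Bb
\]
driven by an orthogonally invariant pair of positive semidefinite random matrices. Ko\l{}odziejek and Szpojankowski found the exact power-law tail of the expected empirical spectral distribution of $\Xb$ and showed that it comes from the largest eigenvalue alone. We give a short proof of their theorem under the original hypotheses. One Rayleigh quotient shows that the largest eigenvalue dominates, in law, a random multiple of itself plus a random multiple of the second eigenvalue. The first term lets us apply Goldie's implicit renewal theorem directly to the largest eigenvalue. The finiteness of the resulting constant then forces the second eigenvalue to be negligible. The proof needs no moment estimates for minors, no multivariate perpetuity theory and no converse to Breiman's lemma.
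\end{abstract}

\maketitle

\section{Introduction}

\subsection{Matrix perpetuities and their spectral tails}

A nonnegative random variable $R$ is a perpetuity if
\[
R\eqd MR+Q,\qquad (M,Q)\mbox{ and }R\mbox{ are independent},
\]
for a given pair $(M,Q)$ of nonnegative random variables. By the work of Kesten \cite{Kes73} and Goldie \cite{Gol91}, under mild conditions $\P(R>t)$ is asymptotic to a constant times $t^{-\eta}$, where $\eta>0$ solves $\E[M^\eta]=1$.

This paper concerns the matrix equation
\begin{align}\label{eq:perp}
\Xb\eqd\Ab^{1/2}\Xb\Ab^{1/2}+\Bb,\qquad (\Ab,\Bb)\mbox{ and }\Xb\mbox{ are independent}.
\end{align}
Here $\Ab$ and $\Bb$ are positive semidefinite $N\times N$ random matrices whose joint law is invariant under orthogonal conjugation. The main theorem of Ko\l{}odziejek and Szpojankowski \cite[Theorem 5.1]{KS}, restated below as Theorem~\ref{thm:main}, says that the exponent is now given by $\E[\Ab_{11}^\eta]=1$. More precisely, the expected empirical spectral distribution of $\Xb$, its largest eigenvalue and the entry $\Xb_{11}$ all have tails of exact order $t^{-\eta}$, with explicit ratios.

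\subsection{Motivation and related work}

Equation \eqref{eq:perp} covers the matrix Kesten recursion of Gauti\'e, Bouchaud and Le Doussal \cite{GBL}, who asked for a matrix version of the condition $\E[M^\eta]=1$. It also covers the matrix Dufresne identity of Arista, Bisi and O'Connell \cite{ABO}. The fact that invariance reduces the action of a matrix product on a fixed vector to a product of iid scalars goes back to Cohen and Newman \cite{CN84}. Damek and Mentemeier \cite{DM} used rotational invariance to compute the tail index of vector recursions arising from stochastic gradient descent.

To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is the one in \cite{KS}. It has three stages.
\begin{enumerate}
\item The solution is constructed by vectorization. A compression identity, based on Cholesky and measurable polar decompositions, shows that $\Xb_{11}$ is a scalar perpetuity. Goldie's theorem then gives its tail.
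\item The second eigenvalue is controlled by the bound $\E[(\lambda_1\lambda_2)^{\eta/2}]<\infty$. This requires the growth rates of moments of products of singular values, a moment theorem for vector perpetuities, and a contraction argument for the second elementary symmetric polynomial \cite[Lemmas 5.4--5.8]{KS}.
\item The tail of $\lambda_1$ is recovered from that of $\Xb_{11}$ by the converse Breiman lemma of Jacobsen, Mikosch, Rosi\'nski and Samorodnitsky \cite{JMRS}.
\end{enumerate}

\subsection{Main result: a direct proof of the tail asymptotics}

We obtain the first stage by elementary conditioning, and we replace the other two by one inequality. The largest eigenvalue $\lambda_1$ of $\Xb$ has a copy $\lambda_1'$ such that
\begin{align}\label{eq:intro}
\lambda_1'\geq \Ab_{11}\lambda_1+\frac{\Ab_{12}^2}{\Ab_{11}}\,\lambda_2,
\end{align}
with $\Ab$ independent of $(\lambda_1,\lambda_2)$. In particular $\lambda_1'\geq\Ab_{11}\lambda_1$. For such a one-sided relation, the crude bound $\P(\lambda_1>t)=O(t^{-\eta})$ already implies Goldie's integrability condition
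\[
\E\big[(\lambda_1')^\eta-(\Ab_{11}\lambda_1)^\eta\big]<\infty.
\]
We use this condition twice. It gives the exact tail of $\lambda_1$ by the implicit renewal theorem. In view of the last term of \eqref{eq:intro}, it also shows that $\lambda_2$ is rarely comparable to a large $\lambda_1$.

Two ideas are taken from \cite{KS}: the scalar equation for $\Xb_{11}$, and the comparison of $\Xb_{11}$ with $\lambda_1$ times a squared coordinate of a random unit vector. Both are proved here. The moment identity in Lemma~\ref{lem:monotone} is a known device; a version of it is used by Guivarc'h \cite[Section 7.2]{Gui06} to show that tail constants are positive. We use it to show that they are finite.

The only non-elementary input is Goldie's scalar theory, on which \cite{KS} relies as well. We do not revisit the other results of \cite{KS}, such as the convergence to free perpetuities.

\subsection{Organization of the paper}

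Section~\ref{sec:prelim} fixes the notation and states Goldie's results. In Section~\ref{sec:existence} we construct the solution of \eqref{eq:perp}. Section~\ref{sec:tails} contains the main theorem, two lemmas and the proof, followed by some complements and an example.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
We write $\Sym$ for the cone of real symmetric positive semidefinite $N\times N$ matrices, $O(N)$ for the orthogonal group, $\id_N$ for the identity matrix, and $e_1,\ldots,e_N$ for the standard basis of $\R^N$. The eigenvalues of $\xb\in\Sym$ are
\[
\lambda_{\max}(\xb)=\lambda_1(\xb)\geq\ldots\geq\lambda_N(\xb),
\]
and $\xb^{[2]}$ is its upper left $2\times2$ block. Since $\xb_{11}=0$ forces $\xb_{12}=0$, we set $\xb_{12}^2/\xb_{11}=0$ in that case.
\end{notation}

\begin{defin}
A pair $(\Ab,\Bb)$ of random matrices is orthogonally invariant if $(\ub\Ab\ub^\top,\ub\Bb\ub^\top)\eqd(\Ab,\Bb)$ for all $\ub\in O(N)$, and likewise for a single matrix. The expected empirical spectral distribution of a $\Sym$-valued random matrix $\Xb$ is
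\[
\mu_\Xb(\cdot)=\frac1N\sum_{k=1}^N\P(\lambda_k(\Xb)\in\cdot).
\]
\end{defin}

Every $v\in\R^N$ can be written as $|v|\,\ub^\top e_1$ with $\ub\in O(N)$. Hence an orthogonally invariant matrix $\Yb$ satisfies
\begin{align}\label{eq:form}
v^\top\Yb v\eqd|v|^2\,\Yb_{11},\qquad v\in\R^N.
\end{align}

\subsection{Implicit renewal theory}

The following statement collects Lemma 2.2, Theorem 2.3 and Theorem 4.1 of \cite{Gol91} for nonnegative variables.

\begin{thm}[Goldie]\label{thm:goldie}
Let $\eta>0$, and let $M\geq0$ satisfy $\E[M^\eta]=1$ and $\E[M^\eta\log^+M]<\infty$. Suppose that the law of $\log M$ given $\{M\neq0\}$ is non-arithmetic. Then $m:=\E[M^\eta\log M]\in(0,\infty)$, and the following hold.
\begin{enumerate}
\item[(a)] If $R\geq0$ is independent of $M$ and
\[
\int_0^\infty|\P(R>t)-\P(MR>t)|\,t^{\eta-1}\dd t<\infty,
\]
then
\[
\lim_{t\to\infty}t^\eta\,\P(R>t)=\frac1m\int_0^\infty\big(\P(R>t)-\P(MR>t)\big)t^{\eta-1}\dd t.
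\]
\item[(b)] If $Q\geq0$, $\E[Q^\eta]<\infty$, and $R\geq0$ is independent of $(M,Q)$ with $R\eqd MR+Q$, then
\[
\lim_{t\to\infty}t^\eta\,\P(R>t)=\frac{\E[(MR+Q)^\eta-(MR)^\eta]}{\eta\,m}<\infty.
\]
\end{enumerate}
\end{thm}

\section{Matrix perpetuities under orthogonal invariance}\label{sec:existence}

We construct the solution from the usual series, treating one diagonal entry at a time.

\begin{proposition}\label{prop:existence}
Let $(\Ab,\Bb)$ be an orthogonally invariant pair of $\Sym$-valued random matrices. Suppose that $\rho:=\E[\Ab_{11}^s]<1$ and $\E[\Bb_{11}^s]<\infty$ for some $s\in(0,1]$. Then \eqref{eq:perp} has a solution $\Xb$, unique in law. It is positive semidefinite and orthogonally invariant, and
\begin{align}\label{eq:scalar}
\Xb_{11}\eqd\Ab_{11}\Xb_{11}+\Bb_{11},\qquad(\Ab_{11},\Bb_{11})\mbox{ and }\Xb_{11}\mbox{ are independent}.
\end{align}
\end{proposition}

\begin{proof}
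Take iid copies $(\Ab_n,\Bb_n)_{n\geq1}$ of $(\Ab,\Bb)$, and put $\Pi_0=\id_N$ and $\Pi_n=\Ab_1^{1/2}\cdots\Ab_n^{1/2}$. Fix $i$ and let $v_n=\Pi_n^\top e_i$. Then $|v_n|^2=v_{n-1}^\top\Ab_nv_{n-1}$, and $v_{n-1}$ is independent of $(\Ab_n,\Bb_n)$. By \eqref{eq:form} and induction,
\[
\E\big[|v_n|^{2s}\big]=\rho^n,\qquad \E\big[(v_{n-1}^\top\Bb_nv_{n-1})^s\big]=\rho^{n-1}\,\E[\Bb_{11}^s].
\]
Both sequences are summable and $s\leq1$, so almost surely $v_n\to0$ and $\sum_nv_{n-1}^\top\Bb_nv_{n-1}<\infty$. This holds for each $i$. Hence $\Pi_n\to0$ a.s., and the series
\[
\Xb=\sum_{n=1}^\infty\Pi_{n-1}\Bb_n\Pi_{n-1}^\top
\]
converges a.s., because its terms are positive semidefinite with summable traces. Splitting off the first term shows that $\Xb$ solves \eqref{eq:perp}.

Let $\Yb$ be any solution, taken independent of $(\Ab_n,\Bb_n)_{n\geq1}$. Iterating \eqref{eq:perp} gives
\[
\Yb\eqd\sum_{k=1}^n\Pi_{k-1}\Bb_k\Pi_{k-1}^\top+\Pi_n\Yb\Pi_n^\top.
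\]
The right-hand side tends to $\Xb$ a.s., so $\Yb\eqd\Xb$. Conjugating all the pairs $(\Ab_n,\Bb_n)$ by $\ub\in O(N)$ preserves their law and turns $\Xb$ into $\ub\Xb\ub^\top$, so $\Xb$ is orthogonally invariant.

Finally, the $(1,1)$ entry of the right-hand side of \eqref{eq:perp} is $w^\top\Xb w+\Bb_{11}$, where $w=\Ab^{1/2}e_1$ and $|w|^2=\Ab_{11}$. Conditioning on $(\Ab,\Bb)$ and applying \eqref{eq:form} to $\Xb$ gives \eqref{eq:scalar}.
\end{proof}

\section{Tails of matrix perpetuities}\label{sec:tails}

We now state the theorem, with the hypotheses and conclusions of \cite[Theorem 5.1]{KS}.

\begin{thm}[Ko\l{}odziejek and Szpojankowski]\label{thm:main}
Let $N\geq2$ and suppose that
\begin{enumerate}
\item[(i)] $\Ab$ and $\Bb$ take values in $\Sym$;
\item[(ii)] the pair $(\Ab,\Bb)$ is orthogonally invariant;
\item[(iii)] for some $\eta>0$,
\begin{enumerate}
\item[(a)] $\E[\Ab_{11}^\eta]=1$,
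\item[(b)] $\E[\Ab_{11}^\eta\log^+\Ab_{11}]<\infty$,
\item[(c)] $\E[\Bb_{11}^\eta]<\infty$,
\item[(d)] $\E[\det(\Ab^{[2]})^{\eta/2}]<1$;
\end{enumerate}
\item[(iv)] given $\{\Ab_{11}\neq0\}$, the variable $\log\Ab_{11}$ has a non-arithmetic law;
\item[(v)] $\P(\Ab_{11}x+\Bb_{11}=x)<1$ for every $x\in\R$.
\end{enumerate}
Then \eqref{eq:perp} has a solution $\Xb$, unique in law. As $t\to\infty$,
\begin{align}\label{eq:main}
\mu_\Xb\big((t,\infty)\big)\sim\frac1N\,\P(\lambda_{\max}(\Xb)>t)\sim\frac1N\,\frac{\sqrt\pi\,\Gamma(\eta+\frac N2)}{\Gamma(\frac N2)\,\Gamma(\eta+\frac12)}\,\P(\Xb_{11}>t),
\end{align}
and, with $\Xb$ independent of $(\Ab,\Bb)$,
\begin{align}\label{eq:entry}
\lim_{t\to\infty}t^\eta\,\P(\Xb_{11}>t)=\frac{\E[(\Ab_{11}\Xb_{11}+\Bb_{11})^\eta-(\Ab_{11}\Xb_{11})^\eta]}{\eta\,\E[\Ab_{11}^\eta\log\Ab_{11}]}\in(0,\infty).
\end{align}
\end{thm}

Section~\ref{sec:lemmas} contains the two lemmas that we need, and Section~\ref{sec:proof} contains the proof.

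\subsection{Auxiliary lemmas}\label{sec:lemmas}

The first lemma is scalar. It upgrades a tail bound to exact asymptotics for any variable that dominates, in law, $M$ times itself.

\begin{lemma}\label{lem:monotone}
Let $M$, $\eta$ and $m$ be as in Theorem~\ref{thm:goldie}. Let $R\geq0$ be independent of $M$, and let $R'\eqd R$ satisfy $R'\geq MR$ a.s. If $K:=\sup_{t>0}t^\eta\,\P(R>t)<\infty$, then
\[
\Delta:=\E\big[(R')^\eta-(MR)^\eta\big]<\infty\qquad\mbox{and}\qquad\lim_{t\to\infty}t^\eta\,\P(R>t)=\frac{\Delta}{\eta\,m}.
\]
\end{lemma}

\begin{proof}
Let $0<s<\eta$. The tail bound gives
\[
\E[R^s]\leq1+\int_1^\infty s\,t^{s-1}Kt^{-\eta}\,\dd t=1+\frac{Ks}{\eta-s},
\]
and the inequality $1-e^{-x}\leq x$ gives
\[
1-\E[M^s]=\E[M^\eta-M^s]\leq(\eta-s)\,\E[M^\eta\log^+M].
\]
Therefore
\[
\E\big[(R')^s-(MR)^s\big]=\big(1-\E[M^s]\big)\E[R^s]\leq(\eta-s+Ks)\,\E[M^\eta\log^+M].
\]
The integrand on the left is nonnegative, so Fatou's lemma as $s\uparrow\eta$ shows that $\Delta<\infty$.

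Next, $\P(R>t)-\P(MR>t)=\P(MR\leq t<R')\geq0$. By Tonelli's theorem, the integral of this function against $t^{\eta-1}\dd t$ over $(0,\infty)$ equals $\Delta/\eta$. Theorem~\ref{thm:goldie}(a) now gives the limit.
\end{proof}

The second lemma is deterministic.

\begin{lemma}\label{lem:rayleigh}
Let $N\geq2$, $\ab,\bb\in\Sym$ and $\db=\mathrm{diag}(d_1,\ldots,d_N)$ with all $d_k\geq0$. Then
\[
\lambda_1\big(\ab^{1/2}\db\,\ab^{1/2}+\bb\big)\geq\ab_{11}d_1+\frac{\ab_{12}^2}{\ab_{11}}\,d_2.
\]
\end{lemma}

\begin{proof}
If $\ab_{11}=0$, the right-hand side is zero. Otherwise $w=\ab^{1/2}e_1/\sqrt{\ab_{11}}$ is a unit vector, and the left-hand side is at least
\[
w^\top\ab^{1/2}\db\,\ab^{1/2}w=\frac{(\ab\db\ab)_{11}}{\ab_{11}}=\sum_{k=1}^N\frac{\ab_{1k}^2}{\ab_{11}}\,d_k.\qedhere
\]
\end{proof}

\subsection{Proof of main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
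By (iii-a) and (iv), $\Ab_{11}$ is not constant. The strict Jensen inequality thus gives $\E[\Ab_{11}^s]<1$ for $0<s<\eta$, and Proposition~\ref{prop:existence} applies with $s=\min\{1,\eta/2\}$. Take the solution $\Xb$ independent of $(\Ab,\Bb)$. Theorem~\ref{thm:goldie}(b), applied to \eqref{eq:scalar}, gives \eqref{eq:entry} with a finite limit $c_0$. This limit is positive, because (v) with $x=0$ says that $\P(\Bb_{11}>0)>0$.

It remains to prove \eqref{eq:main}. Write
\[
\lambda_k=\lambda_k(\Xb),\qquad\Db=\mathrm{diag}(\lambda_1,\ldots,\lambda_N),\qquad M=\Ab_{11},\qquad W=\Ab_{12}^2/\Ab_{11}.
\]

\smallskip
\noindent\emph{Step 1: the largest eigenvalue.}
Let $\xb=\ub\db\ub^\top$ be deterministic, with $\ub\in O(N)$ and $\db$ diagonal. By (ii),
\[
\ub^\top\big(\Ab^{1/2}\xb\Ab^{1/2}+\Bb\big)\ub=(\ub^\top\Ab\ub)^{1/2}\db\,(\ub^\top\Ab\ub)^{1/2}+\ub^\top\Bb\ub\eqd\Ab^{1/2}\db\Ab^{1/2}+\Bb.
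\]
Conditioning on $\Xb$ in \eqref{eq:perp}, we see that $\lambda_1':=\lambda_1(\Ab^{1/2}\Db\Ab^{1/2}+\Bb)$ has the same law as $\lambda_1$. By Lemma~\ref{lem:rayleigh},
\begin{align}\label{eq:key}
\lambda_1'\geq M\lambda_1+W\lambda_2\geq M\lambda_1.
\end{align}
Since $\lambda_1\leq\mathrm{Tr}(\Xb)$ and each $\Xb_{ii}$ has the law of $\Xb_{11}$, we have $\P(\lambda_1>t)\leq N\,\P(\Xb_{11}>t/N)$. Hence $K:=\sup_{t>0}t^\eta\,\P(\lambda_1>t)$ is finite by \eqref{eq:entry}. Lemma~\ref{lem:monotone} yields
\begin{align}\label{eq:top}
\Delta:=\E\big[(\lambda_1')^\eta-(M\lambda_1)^\eta\big]<\infty,\qquad t^\eta\,\P(\lambda_1>t)\longrightarrow c:=\frac{\Delta}{\eta\,m}.
\end{align}
As $\lambda_1\geq\Xb_{11}$, we have $c\geq c_0>0$.

\smallskip
\noindent\emph{Step 2: the second eigenvalue.}
We first check that $\P(W>0)>0$. Otherwise $\Ab_{12}=0$ a.s. Conjugation by a rotation through $\pi/4$ in the $(e_1,e_2)$-plane gives $(\Ab_{11}-\Ab_{22})/2\eqd\Ab_{12}$, so that $\Ab_{11}=\Ab_{22}$ a.s. Then $\det(\Ab^{[2]})^{\eta/2}=\Ab_{11}^\eta$ a.s., and (iii-a) contradicts (iii-d).

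Fix $\delta\in(0,1)$ and let $E_\delta=\{\lambda_2>\delta\lambda_1\}$. By \eqref{eq:key}, $\lambda_1'\geq(M+\delta W)\lambda_1$ on $E_\delta$, and $\lambda_1'\geq M\lambda_1$ everywhere. Since $(M,W)$ is independent of $\Xb$,
\[
\E\big[(M+\delta W)^\eta-M^\eta\big]\;\E\big[\lambda_1^\eta I_{E_\delta}\big]\leq\Delta<\infty.
\]
The first factor is strictly positive, so the second is finite. Consequently
\begin{align}\label{eq:rare}
t^\eta\,\P(\{\lambda_1>t\}\cap E_\delta)\leq\E\big[\lambda_1^\eta I_{E_\delta}I_{\{\lambda_1>t\}}\big]\longrightarrow0.
\end{align}
Now
\[
\P(\lambda_2>t)\leq\P(\delta\lambda_1>t)+\P(\{\lambda_1>t\}\cap E_\delta),
\]
so $\limsup_{t\to\infty}t^\eta\,\P(\lambda_2>t)\leq c\,\delta^\eta$. As $\delta$ is arbitrary, $\P(\lambda_k>t)=o(t^{-\eta})$ for all $k\geq2$. Together with \eqref{eq:top}, this proves the first relation in \eqref{eq:main}.

\smallskip
\noindent\emph{Step 3: the ratio of the constants.}
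Let $\theta$ be uniform on the unit sphere of $\R^N$ and independent of $\Xb$. Conditioning first on $\theta$ and then on $\Xb$, we get
\[
\Xb_{11}\eqd\theta^\top\Xb\theta\eqd\sum_{k=1}^N\theta_k^2\lambda_k.
\]
The last sum lies between $\theta_1^2\lambda_1$ and $\lambda_1$, and outside $E_\delta$ it is at most $(\theta_1^2+\delta)\lambda_1$. Thus
\[
\P(\theta_1^2\lambda_1>t)\leq\P(\Xb_{11}>t)\leq\P\big((\theta_1^2+\delta)\lambda_1>t\big)+\P(\{\lambda_1>t\}\cap E_\delta).
\]
If $Y>0$ is bounded and independent of $\lambda_1$, then $t^\eta\,\P(Y\lambda_1>t\mid Y)$ is at most $KY^\eta$ and tends to $cY^\eta$. So $t^\eta\,\P(Y\lambda_1>t)\to c\,\E[Y^\eta]$ by dominated convergence. Multiplying the last display by $t^\eta$ and using \eqref{eq:rare}, we obtain
\[
c\,\E\big[(\theta_1^2)^\eta\big]\leq c_0\leq c\,\E\big[(\theta_1^2+\delta)^\eta\big].
\]
Let $\delta\downarrow0$. Since $\theta_1^2\sim\mathrm{Beta}(\frac12,\frac{N-1}2)$,
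\[
\frac{c_0}{c}=\E\big[(\theta_1^2)^\eta\big]=\frac{\Gamma(\frac N2)\,\Gamma(\eta+\frac12)}{\sqrt\pi\,\Gamma(\eta+\frac N2)}.
\]
This is the second relation in \eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem:scalar}
Under (i), (ii) and (iii-a), condition (iii-d) says exactly that $\Ab$ is not almost surely a multiple of $\id_N$. Indeed, by invariance and the rotation used in Step 2, $\Ab$ is a.s.\ a multiple of $\id_N$ if and only if $\Ab_{12}=0$ a.s., and then (iii-d) fails. If instead $\P(\Ab_{12}\neq0)>0$, the Cauchy--Schwarz inequality gives
\[
\E\big[\det(\Ab^{[2]})^{\eta/2}\big]<\E\big[(\Ab_{11}\Ab_{22})^{\eta/2}\big]\leq\E[\Ab_{11}^\eta]=1.
\]
The condition cannot be omitted: for $\Ab=M\id_N$ and $\Bb=\id_N$ all eigenvalues of $\Xb$ coincide, and \eqref{eq:main} is false. However, Step 1 does not use (iii-d), so $t^\eta\,\P(\lambda_{\max}(\Xb)>t)$ has a positive finite limit even without it.
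\end{remark}

\begin{example}
Let $\alpha,\beta>(N-1)/2$, and let $\Bb=\Ab$ have the matrix beta prime law $\mathcal B'_{\alpha,\alpha+\beta}(N)$. Here $\mathcal B'_{p,q}(N)$ has density proportional to
\[
\det(\xb)^{p-(N+1)/2}\det(\id_N+\xb)^{-p-q}
\]
on the positive definite cone. By \cite{ABO}, the solution of \eqref{eq:perp} has law $\mathcal B'_{\alpha,\beta}(N)$. Put $\eta=\beta-(N-1)/2$. By \cite[Lemma B.1]{KS}, $\Ab_{11}\sim\mathcal B'_{\alpha,\alpha+\eta}(1)$ and $\Xb_{11}\sim\mathcal B'_{\alpha,\eta}(1)$. Hence $\E[\Ab_{11}^\eta]=1$, and $\Ab_{11}$ has a density and finite moments of all positive orders below $\alpha+\eta$. Since $\Ab$ has a density, (iii-d) holds by Remark~\ref{rem:scalar}, with no computation of minors. Theorem~\ref{thm:main} gives
\[
\lim_{t\to\infty}t^\eta\,\mu_\Xb\big((t,\infty)\big)=\frac{\sqrt\pi\,\Gamma(\eta+\frac N2)\,\Gamma(\alpha+\eta)}{N\,\Gamma(\frac N2)\,\Gamma(\eta+\frac12)\,\Gamma(\alpha)\,\Gamma(\eta+1)}.
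\]
\end{example}

\end{document}
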